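# A short proof of the Erdős–Ko–Rado theorem for polynomials over finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asgarli, Csajbók and Yip determined when every maximum intersecting family of polynomials of bounded degree over a finite field is a star. We give a short, elementary and self-contained proof of their full theorem. A variance computation reduces the main case to families that are hyperplanes, and these are classified by examining one monomial of least degree.

## 1. Introduction

Let $P=P_{n,d}$ be the space of polynomials in $\mathbb F_q[x_1,\dots,x_n]$ of degree at most $d$. For $r\ge2$, a family $F\subseteq P$ is *$r$-wise intersecting* if any $r$ of its members, not necessarily distinct, take a common value at some point of $\mathbb F_q^n$. *Intersecting* means 2-wise intersecting. A *star* is a family $\{f:f(a)=b\}$ with $a\in\mathbb F_q^n$ and $b\in\mathbb F_q$.

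An intersecting family contains at most one member of each coset $f+\mathbb F_q$, and a star contains exactly one. So a maximum $r$-wise intersecting family has size $|P|/q$ and meets every such coset.

**Theorem 1** (Asgarli–Csajbók–Yip [4, Theorem 1.1]). *Let $q$ be a prime power and $n,d\ge1$.*

1. *Every maximum intersecting family in $P_{n,d}$ is a star if and only if one of the following holds:*
   - *$q=2$ and $n=1$;*
   - *$q$ is odd and $d\ge2$;*
   - *$q\ge4$ is even and $d>n$.*
2. *Every maximum 3-wise intersecting family in $P_{n,d}$ is a star, except when $q=2$, $d=1$ and $n\ge2$. In this exceptional case, every maximum 4-wise intersecting family is a star.*

### Previous work

Adriaensen [1] proved part (1) for $n=1$ and $2\le d<q$, using association schemes on circle geometries. The only proof of the full theorem that I know is the one in [4]. It takes Adriaensen's theorem as a base case, proves several spanning theorems for norm forms, and runs inductions on the degree and on the number of variables. In even characteristic it also uses the Moisio–Wan estimate [5] for the number of field elements with given trace and norm.

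For linear codes, Adriaensen [2, Theorem 1.10(2)] determined when the indicator of every maximum intersecting family is a linear combination of indicators of stars. He also showed that such a family is a star if any three coordinates are independent and the words of full weight satisfy a quantitative equidistribution condition [2, Theorem 1.10(3)].

### What is new

Our proof has two main steps.

- **Theorem 2** is a new general criterion. If $q\ge3$ and any three evaluations are independent, it suffices to check the families that are hyperplanes. For $q\geq 3$, this replaces the equidistribution condition of [2] by the existence of a single suitable word in each hyperplane that is not a star.
- **Proposition 3** checks the hyperplanes of $P$ directly. Its statement is [4, Theorem 1.3(1)], where it is deduced from Theorem 1. The direct proof lets us reverse that implication.

The one-variable theorem, the Moisio–Wan estimate, the spanning theorems and both lifting arguments of [4] are no longer needed. We use only textbook facts about finite fields and characters. We also shorten the proof of the even-characteristic obstruction, and prove all the positive assertions of part (2) with one closure rule, apart from one small case already covered by part (1).

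Several ingredients are borrowed, and all are proved below. The first half of the proof of Theorem 2 reproves one direction of [2, Theorem 1.10(2)], in the Fourier-analytic style of [3]. The use of norm polynomials, with the fibre count, base-$q$ digits and Moore determinant, comes from [4]. So do the normalization in Section 4, the statement of Lemma 4, and the closure arguments that Section 5 streamlines.

## 2. Reduction to hyperplanes

Let $V$ be a finite-dimensional $\mathbb F_q$-space with linear functionals $f\mapsto f(a)$, called *evaluations*, indexed by a finite set $A$ with $|A|\ge3$. Intersecting families and stars are defined as above. Call $h\in V$ *nonvanishing* if $h(a)\ne0$ for all $a\in A$. Following [4], call a linear functional $L:V\to\mathbb F_q$ *zero-detecting* if $L(h)\neq0$ for every nonvanishing $h$. Equivalently, $\ker L$ is intersecting.

**Theorem 2.** *Let $q\ge3$. Suppose that the evaluations at any three distinct points are linearly independent, and that every zero-detecting functional is a scalar multiple of an evaluation. Then every intersecting family $F\subseteq V$ of size $|V|/q$ is a star.*

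*Proof.* Fix a nontrivial additive character $\chi$ of $\mathbb F_q$, and expand the indicator of $F$ as
$$
1_F(f)=\sum_{L\in V^*}c_L\,\chi(L(f)),\qquad c_L=\frac1{|V|}\sum_{f\in F}\chi(-L(f)).
$$
Suppose $L$ is not a multiple of an evaluation. Then $L\ne0$, and $L(h)=0$ for some nonvanishing $h$. Since $F$ is intersecting, the $q$ translates $F+th$ with $t\in\mathbb F_q$ are disjoint, so they partition $V$. As $L(f+th)=L(f)$, we get
$$
q|V|\,c_L=\sum_{f\in V}\chi(-L(f))=0 .
$$
Thus only multiples of evaluations occur in the expansion. Grouping terms and taking real parts, we find functions $g_a:\mathbb F_q\to\mathbb R$ with
$$
1_F(f)=\sum_{a\in A}g_a(f(a)).\tag{1}
$$

Since $1_F$ is not constant, we can fix $a$ such that $g_a$ is not constant. For $b\in\mathbb F_q$, choose $f$ uniformly at random from the star $\{f:f(a)=b\}$, and let $p_b$ be the probability that $f\in F$. These $q$ stars partition $V$ and each has size $|F|$, so $\sum_b p_b=1$.

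Any three evaluations are independent. Hence, for each $b$, the random values $f(a')$ with $a'\ne a$ are uniform and pairwise independent. Taking the mean and the variance of (1) therefore gives
$$
p_b=g_a(b)+C,\qquad p_b(1-p_b)=D,
$$
where $C=\sum_{a'\ne a}\mathbb E\,g_{a'}$ and $D=\sum_{a'\ne a}\operatorname{Var}g_{a'}$ do not depend on $b$.

By the first equation, $p_b\ne p_c$ for some $b,c$. By the second, $p_b+p_c=1$. Since $q\ge3$, there is a third probability, and it must be $0$. Hence $D=0$, so $p_b$ or $p_c$ equals $1$. Thus $F$ contains a star, and by its size it equals that star. ∎

## 3. The hyperplanes

Write $[X]f$ for the coefficient of a monomial $X$ in $f$. Linear forms are homogeneous and have coefficients in $\mathbb F_q$.

The norm $N_e:\mathbb F_{q^e}\to\mathbb F_q$ takes each nonzero value $1+q+\dots+q^{e-1}$ times. For $t,\alpha_1,\dots,\alpha_m\in\mathbb F_{q^e}$, define the polynomial
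$$
N_e\Big(t+\sum_i\alpha_iy_i\Big)=\prod_{j=0}^{e-1}\Big(t^{q^j}+\sum_i\alpha_i^{q^j}y_i\Big).
$$
Its coefficients lie in $\mathbb F_q$, because Frobenius permutes the factors. Its value at $y\in\mathbb F_q^m$ is the norm of $t+\sum_i\alpha_iy_i$. So it is nonvanishing whenever $t$ lies outside the $\mathbb F_q$-span of the $\alpha_i$.

**Proposition 3.** *Let $q\ge3$ and $d\ge2$, and suppose that $q$ is odd or $d>n$. Then every zero-detecting functional $L$ on $P_{n,d}$ is a scalar multiple of an evaluation.*

*Proof.* Since $1$ is nonvanishing, we may scale so that $L(1)=1$. Taking the $x_i-L(x_i)$ as new variables, we may also assume $L(x_i)=0$ for all $i$. We show that $L(f)=f(0)$ for all $f$. If not, let $X$ be a nonconstant monomial of least degree $k$ with $L(X)\ne0$. Then $2\le k\le d$.

**Claim.** *For any linear forms $y_1,\dots,y_{k-1}$, the functional $L$ kills every monomial in the $y_i$ of degree $e$, where $1\le e\le d$.*

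We use induction on $e$. For $e<k$ the claim holds by the choice of $k$. Let $e\ge k$, fix $\alpha_1,\dots,\alpha_{k-1}\in\mathbb F_{q^e}$, and put $h_t=N_e(t+\sum_i\alpha_iy_i)$. As a polynomial in the $y_i$, it has constant term $N_e(t)$ and degree-$e$ part $h_0$. By induction $L$ kills the terms in between, so
$$
L(h_t)=N_e(t)+L(h_0).
$$
If $L(h_0)\neq0$, the right side vanishes for more than $q^{e-1}\ge q^{k-1}$ values of $t$. One of them lies outside the span of the $\alpha_i$. For that $t$, the polynomial $h_t$ is nonvanishing and $L(h_t)=0$, which is impossible. Hence, for every choice of the $\alpha_i$,
$$
0=L(h_0)=\sum_{i_0,\dots,i_{e-1}}L(y_{i_0}y_{i_1}\cdots y_{i_{e-1}})\;\alpha_{i_0}\alpha_{i_1}^{q}\cdots\alpha_{i_{e-1}}^{q^{e-1}} .
$$
The right side has degree less than $q^e$ in each $\alpha_i$, so it is the zero polynomial in the $\alpha_i$. By uniqueness of base-$q$ expansions, different sequences $(i_0,\dots,i_{e-1})$ give different monomials. So every $L(y_{i_0}\cdots y_{i_{e-1}})$ is zero, proving the Claim.

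By the Claim, $L$ kills all nonconstant monomials in fewer than $k$ variables. Thus $k\le n$, and after renumbering, $X=x_1\cdots x_k$. Put $w=x_3\cdots x_k$, with $w=1$ if $k=2$. The Claim for $x_1+x_2,x_3,\dots,x_k$ gives
$$
0=L\big((x_1+x_2)^2w\big)=2L(X).
$$
For odd $q$ this is the desired contradiction.

Now let $q$ be even, so that $q\ge4$ and $d\ge n+1\ge k+1$. For every $\lambda\in\mathbb F_q$, the Claim similarly gives
$$
0=L\big((x_1+\lambda x_2)^3w\big)=\lambda L(x_1X)+\lambda^2L(x_2X).
$$
Two distinct nonzero values of $\lambda$ show that $L(x_1X)=0$. By symmetry, $L(x_iX)=0$ for all $i\le k$. Therefore
$$
L(f)=f(0)+L(X)\,[X]f\qquad\text{for all }f\in P_{k,k+1}.\tag{2}
$$

Take a basis $\beta_0,\dots,\beta_k$ of $\mathbb F_{q^{k+1}}$ over $\mathbb F_q$. The polynomial
$$
h=N_{k+1}(\beta_0+\beta_1x_1+\dots+\beta_kx_k)
$$
is nonvanishing. Its coefficient $[X]h$ is the permanent of the matrix $(\beta_i^{q^j})_{0\le i,j\le k}$, which in characteristic 2 equals the determinant. This determinant is nonzero. Otherwise a nonzero polynomial $\sum_{j=0}^kc_jz^{q^j}$ would vanish on the basis, hence by $\mathbb F_q$-linearity on all $q^{k+1}$ field elements, although its degree is at most $q^k$.

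For every $\lambda\in\mathbb F_q$, the polynomial $h(\lambda x_1,x_2,\dots,x_k)$ is also nonvanishing. By (2), $L$ sends it to $h(0)+\lambda L(X)[X]h$. This is zero for a suitable $\lambda$, a contradiction. ∎

## 4. Proof of Theorem 1(1)

**The case $q$ odd and $d\ge2$, or $q\ge4$ even and $d>n$.** Here $d\ge2$. Given three distinct points, some product of two affine polynomials vanishes at any prescribed two of them and not at the third. So any three evaluations on $P$ are independent. By Proposition 3 and Theorem 2, every maximum intersecting family is a star.

For the remaining cases, call a family *normalized* if it contains $0,x_1,\dots,x_n$. The only normalized star is $S_0=\{f:f(0)=0\}$. Any maximum $r$-wise intersecting family can be normalized. First subtract one member from all members. The family then contains $0$ and some $x_i-a_i$ for each $i$, and we take the latter as new variables. These operations and their inverses preserve stars and $r$-wise intersection.

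**The case $q=2$, $n=1$.** Let $F$ be a normalized maximum intersecting family. A member $f$ with $f(0)=1$ would have to agree with both $0$ and $x_1$ at the point $1$, which is impossible. So $F=S_0$.

In all other cases we exhibit a maximum intersecting family that is not a star.

**The case $d=1$, $(q,n)\ne(2,1)$.** Affine polynomials with different linear parts intersect. So any choice of one polynomial from each coset $f+\mathbb F_q$ is a maximum intersecting family. There are $q^{q^n}$ such choices and only $q^{n+1}$ stars, and $q^n>n+1$.

**The case $q=2$, $n\ge2$.** Take the polynomials that vanish on at least two of the points $0,e_1,e_2$, where $e_i$ are the standard basis vectors. This family is intersecting and contains exactly one of $f$ and $f+1$ for each $f$. It is normalized and omits $x_1+x_2$, so it is not a star.

**The case $q$ even, $2\le d\le n$.** Put $X=x_1\cdots x_d$.

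**Lemma 4** (cf. [4, Section 2]). *In this case, every nonvanishing $h\in P_{n,d}$ has $[X]h=0$.*

*Proof.* Setting the other variables to zero, we may assume $n=d$. Let $c=[X]h$. In characteristic 2, a polynomial is squared term by term. Moreover, $X$ is the only monomial of degree at most $d$ in which all $d$ exponents are odd. So $h^{2m+1}=h\cdot(h^m)^2$ gives
$$
[X^{2m+1}]h^{2m+1}=c\,\big([X^m]h^m\big)^2 .
$$
Taking $m=0,1,3,7,\dots$ in turn yields $[X^{q-1}]h^{q-1}=c^{q-1}$.

The sum $\sum_{t\in\mathbb F_q}t^j$ is $0$ for $0\le j<q-1$ and $1$ for $j=q-1$. Every monomial of $h^{q-1}$ other than $X^{q-1}$ has an exponent below $q-1$. Hence
$$
c^{q-1}=\sum_{a\in\mathbb F_q^d}h(a)^{q-1}=\sum_{a\in\mathbb F_q^d}1=0.\qquad∎
$$

By Lemma 4, the functional $f\mapsto f(0)+[X]f$ is zero-detecting, so its kernel is a maximum intersecting family. The kernel is normalized and omits $X$, so it is not a star. This proves part (1). ∎

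## 5. Proof of Theorem 1(2)

Let $F$ be a normalized maximum $r$-wise intersecting family, with $r\in\{3,4\}$.

**Closure rule.** *Let $f_1,\dots,f_s\in F$ with $s<r$. If $g\in P$ equals $f_1$ at every point where $f_1=\dots=f_s$, then $g\in F$.*

Indeed, $g+c\in F$ for some constant $c$. Evaluating at a point where $f_1,\dots,f_s,g+c$ all agree shows that $c=0$.

Applied to $0$ and $u\in F$, the rule shows that $F$ contains every multiple of $u$ that lies in $P$. Next, if $u,v\in F$ are linear forms, then $u+v\in F$ in each of the following cases.

- If $q\ge3$, choose $\lambda\ne0,1$ and apply the rule to $u/\lambda$ and $v/(1-\lambda)$. Where these agree, their common value is $u+v$.
- If $q=2$ and $d\ge2$, apply it to $u(1+v)$ and $v(1+u)$. Where these agree we have $u=v$, so both equal $0=u+v$.
- If $r=4$, apply it to $0,u,v$.

In these cases, then, $F$ contains all linear forms. We show that it contains every $f\in S_0$, by induction on the number of nonlinear terms of $f$. Write $f=g+x_im$, where $x_im$ is one such term. By induction, $g$ and $g+x_i$ lie in $F$. Where they agree we have $x_i=0$, and so $f=g$. The rule gives $f\in F$. Hence $F=S_0$.

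It remains to treat $r=3$, $q=2$, $d=1$. Suppose that three affine polynomials $f,g,h$ over $\mathbb F_2$ intersect pairwise. Each of the sets $\{f=g\}$, $\{g=h\}$, $\{f=h\}$ contains at least half of $\mathbb F_2^n$, so two of them meet. Thus every intersecting family is 3-wise intersecting. By part (1), all the maximum ones are stars exactly when $n=1$. This completes the proof of Theorem 1. ∎

## 6. The exceptional families

Beyond Theorem 1, the paper [4] describes all maximum intersecting families in the exceptional ranges. These descriptions also follow quickly.

For $d=1$, the families were listed in Section 4. For $q=2$, two polynomials fail to intersect exactly when they represent complementary functions. So one chooses a function from each complementary pair represented in $P$, and takes all polynomials representing the chosen functions.

Finally, let $q\ge4$ be even and $2\le d\le n$. Let $K\subseteq P$ be the span of the monomials involving at most $d-1$ variables.

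**Corollary 5** ([4, Section 5]). *The maximum intersecting families in $P$ are exactly the unions*
$$
\bigcup_{C\in P/K}\{f\in C:f(a_C)=b_C\},
$$
*with arbitrary $a_C\in\mathbb F_q^n$ and $b_C\in\mathbb F_q$.*

*Proof.* By Lemma 4, applied to each set of $d$ variables, all nonvanishing polynomials lie in $K$. So polynomials in different cosets of $K$ always intersect, and a maximum family is an arbitrary choice of a maximum family in each coset. After subtracting coset representatives, it suffices to check the hypotheses of Theorem 2 for $K$.

Evaluations at three noncollinear points are independent on affine polynomials. Evaluations at three distinct collinear points are independent on the span of $1,x_i,x_i^2$, where $x_i$ is nonconstant on their line. All these polynomials lie in $K$.

Let $L$ be zero-detecting on $K$. Since $K$ is invariant under translating the variables, we may assume $L(1)=1$ and $L(x_i)=0$ for all $i$. By Proposition 3 for $P_{d-1,d}$, we have $L(f)=f(0)$ whenever $f$ involves at most $d-1$ variables. Such polynomials span $K$, so $L$ is evaluation at $0$. ∎
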